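\documentclass[a4paper,11pt,reqno]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{mathpazo}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gap}[1]{\langle #1\rangle}
\newcommand{\wh}{\widehat}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Branched rough differential equations\\ from a single estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gubinelli's theorem on existence, uniqueness and Lipschitz dependence
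for equations driven by a branched rough path is derived, at every
roughness, from one a priori bound. The bound rests on Taylor's formula
for functions on the Butcher group. With real scalars it gives
existence. With pairs of real numbers as scalars it gives the rest.
\end{abstract}

\section{Introduction}

Butcher's work on integration methods~\cite{Bu} showed that expansions
over rooted trees compose according to a group law, the one encoded in
the Hopf algebra of Connes--Kreimer~\cite{CK}. Gubinelli~\cite{G10}
used this law to extend Lyons' theory of rough paths~\cite{Ly} to
signals whose iterated integrals need not obey integration by parts.
His construction leads up to the following result~\cite[Thm.~8.8]{G10}.
If $X$ is a branched rough path of roughness $\gamma$ and
$n=\lfloor1/\gamma\rfloor$, then the equation
\begin{equation}\label{eq:rde}
 dy=\sum_a f_a(y)\,dX^a,\qquad y_0=\eta,
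\end{equation}
has a global controlled solution when the vector fields are $C^n_b$.
When they are $C^{n+1}_b$ the solution is unique and Lipschitz in
$(\eta,X)$. The proof in~\cite{G10} is a sketch. It refers to a count of
cuts and symmetries of trees for the composition of controlled paths
with functions, and to~\cite{G04} for the compactness and contraction
arguments.

The subject has since developed along two lines. The first keeps the
fixed point. Friz--Zhang~\cite{FZ} carry it out in detail, allowing
jumps, and Lyons--Yang~\cite{LY2} run a Picard iteration on one-forms.
The second follows Davie~\cite{Da} and composes local approximations,
as in Bailleul~\cite{Ba1,Ba2} and Lejay~\cite{Le}. It relies on
identities between elementary differentials and the product dual to the
coproduct. Hairer--Kelly~\cite{HK} relate the two notions of solution,
and Bruned--Hou--Laubie--Zhu~\cite{BHLZ} compare the algebra behind the
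two methods. A priori bounds for unbounded vector fields, which we do
not consider, are obtained through grafting identities
in~\cite{BCMW,ABZ}.

The purpose of this note is to prove the whole theorem, with its
original regularity assumptions and in the controlled norm, by a short
argument which uses nothing beyond calculus. Two observations make this
possible. First, an expansion over forests is a polynomial
\emph{function} on the Butcher group, and a change of base point is a
translation of its argument. If we estimate values instead of
coefficients, then composition with $f_a$ is handled by the mean value
theorem, and the recursion defining the coproduct gives at once the only
inequality we need on the expansion of the solution. Second, two
solutions form one solution with values in the algebra $\RR\times\RR$.
For a suitable norm on this algebra, a bound on the size of that
solution is a Lipschitz estimate.

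As a result we need no symmetry factors, no grafting product, no formula
for the elementary differentials, no fixed point theorem and no
auxiliary H\"older exponent. Nor is any estimate proved a second time
for differences.

Several ingredients have earlier sources. Polynomials on the group were
used to describe rough integrands by Lyons--Yang~\cite{LY1,LY2}.
Lemma~\ref{lemma:comp} is a form of~\cite[Lemma~8.4]{G10} and of
Hairer's composition theorem~\cite[Thm.~4.16]{Ha}. Applying the
coproduct to a fixed point equation, as in Lemma~\ref{lemma:key}, is
familiar from Dyson--Schwinger equations~\cite{BK} and from regularity
structures; see also~\cite{BHLZ}. The subdivision argument and the
construction of solutions from the Euler scheme are
Davie's~\cite{Da}, see also~\cite[Ch.~10]{FV}, and are close to the
sewing lemma of~\cite{G04,FdP}. Rescaled differences already occur in
Lyons' proof of the universal limit theorem~\cite{Ly}, and our algebra
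is a finite difference version of the dual numbers. The contribution
here is the way in which the two observations above reduce the theorem
to one estimate.

\bigskip
The note is organized as follows. In Sect.~\ref{sec:trees} we set up
scalars and polynomials on trees. Sect.~\ref{sec:controlled} recalls
rough and controlled paths and treats composition with functions. In
Sect.~\ref{sec:series} we study the truncated series solution and prove
the a priori bound. The theorem is stated precisely and proved in
Sect.~\ref{sec:rde}.

\section{Trees}
\label{sec:trees}

Fix $T>0$, $\gamma\in(0,1]$, a finite set of labels $\LL$ and vector
fields $f_a:\RR^k\to\RR^k$, $a\in\LL$. Put
\[
 n=\lfloor1/\gamma\rfloor,\qquad \theta=(n+1)\gamma>1 .
\]
We write $|\cdot|$ for the maximum norm on $\RR^k$, and $C^m_b$ for the
functions whose derivatives of orders $0,\dots,m$ are continuous and
bounded.

\subsection{Scalars}

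We work over an algebra $\bA$ with a norm $\|\cdot\|$ and a seminorm
$\gap{\cdot}\le\|\cdot\|$. There are two cases.
\begin{itemize}
\item $\bA=\RR$, with $\|b\|=|b|$ and $\gap b=0$. Here we assume
$f_a\in C^n_b$.
\item $\bA=\bA_\eps$, for some $\eps>0$. This is $\RR\times\RR$ with
componentwise operations, $\RR$ embedded as the diagonal, and
\[
 \gap{(b,\bar b)}=\frac{|b-\bar b|}{\eps},\qquad
 \|(b,\bar b)\|=\max(|b|,|\bar b|)+\gap{(b,\bar b)} .
\]
Here we assume $f_a\in C^{n+1}_b$.
\end{itemize}
In both cases $\|1\|=1$ and $\|bc\|\le\|b\|\|c\|$, because
$bc-\bar b\bar c=(b-\bar b)c+\bar b(c-\bar c)$. On $\bA^k$ we take the
maximum of $\|\cdot\|$, or of $\gap\cdot$, over the coordinates. A
function $\varphi$ on $\RR^k$ acts on pairs by
$\varphi(\xi,\bar\xi)=(\varphi(\xi),\varphi(\bar\xi))$, so Taylor's
formula with integral remainder holds over $\bA$. Moreover there is a
constant $K$, independent of $\eps$, such that
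\begin{equation}\label{eq:f}
 \|\partial^\alpha f_a(\xi)\|\le K(1+\gap\xi),
 \qquad \xi\in\bA^k,\quad|\alpha|\le n .
\end{equation}
For pairs this holds because $\partial^\alpha f_a$ is bounded and
Lipschitz. This is the only use of the derivatives of order $n+1$.

We also fix a number $L\ge1$, which will bound the rough path, and we
always assume $0<\lambda\le LT^\gamma$. The letter $C$ denotes constants
depending only on $\gamma,T,k,\LL,K,L$ and, in Lemma~\ref{lemma:comp},
on $R$. \emph{They never depend on $\eps$ or $\lambda$.}

\subsection{Polynomials}

Let $\TT$ be the finite set of $\LL$-labeled rooted trees with at most
$n$ vertices. A \emph{forest} $\sigma$ is a commutative monomial in the
elements of $\TT$. Its degree $|\sigma|$ is its number of vertices, and
$1$ is the empty forest. For $|\sigma|<n$, let $B_a\sigma$ be the tree
obtained by joining the roots of $\sigma$ to a new root labeled $a$.
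Each tree in $\TT$ has this form for exactly one pair $(a,\sigma)$.

A \emph{polynomial} is a finite sum $P=\sum_\sigma P^\sigma\sigma$ with
coefficients in $\bA$ or $\bA^k$. Let $\PP_m$ be the space of those of
degree at most $m$, and let $\pi$ erase the terms of degree $\ge n$. We
extend $B_a$ linearly to a map $\PP_{n-1}\to\PP_n$. A polynomial is a
function on $G=\bA^{\TT}$. Namely, for $g=(g^\tau)_{\tau\in\TT}$ we set
$g^{\tau_1\cdots\tau_m}=g^{\tau_1}\cdots g^{\tau_m}$ and
$P(g)=\sum_\sigma P^\sigma g^\sigma$.

For $h\in G$ let $\Gamma_h$ be the unital algebra morphism on
polynomials defined recursively by
\begin{equation}\label{eq:cocycle}
 \Gamma_hB_aP=(B_aP)(h)+B_a\Gamma_hP,\qquad P\in\PP_{n-1},
\end{equation}
and put $(g\star h)^\tau=(\Gamma_h\tau)(g)$. By multiplicativity,
\begin{equation}\label{eq:transl}
 (\Gamma_hP)(g)=P(g\star h).
\end{equation}
Eq.~\eqref{eq:cocycle} is the recursion which defines the coproduct
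$\Delta$ in~\cite[Sect.~2]{G10}. Thus
$\Gamma_h=(\mathrm{id}\otimes h)\Delta$, and $\star$ is the product of
the Butcher group. We shall not even need that $\star$ is associative.
By induction, using $1+2^m\le2^{m+1}$,
\begin{equation}\label{eq:count}
 \Gamma_h\sigma\ \text{ is a sum of at most $2^{|\sigma|}$ terms }\
 h^{\rho}\rho'\ \text{ with }\ |\rho|+|\rho'|=|\sigma| .
\end{equation}
In particular $\Gamma_h$ preserves each $\PP_m$. Finally, set
\[
 \|P\|_\lambda=\sum_\sigma\|P^\sigma\|\lambda^{|\sigma|},\qquad
 U_\lambda=\{g\in G:\ \|g^\tau\|\le\lambda^{|\tau|}
 \text{ for all }\tau\in\TT\},
\]
and note that $\|B_aP\|_\lambda=\lambda\|P\|_\lambda$.

\begin{lemma}\label{lemma:norms}
For $P\in\PP_n$ we have
\begin{equation}\label{eq:sup}
 \sup_{g\in U_\lambda}\|P(g)\|\le\|P\|_\lambda
 \le C\sup_{g\in U_\lambda}\|P(g)\| .
\end{equation}
If $g,h\in U_\lambda$, then
$\|\Gamma_hP\|_\lambda\le2^n\|P\|_\lambda$ and
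$g\star h\in U_{2\lambda}$.
\end{lemma}

\begin{proof}
The first inequality follows from submultiplicativity. For the second,
the dilation $g^\tau\mapsto\lambda^{|\tau|}g^\tau$ reduces us to
$\lambda=1$. By Lagrange interpolation, each coefficient of $P$ is a
fixed real linear combination of the values of $P$ at finitely many
fixed real points of $U_1$. The last two claims follow from
$\|\Gamma_h\sigma\|_\lambda\le(2\lambda)^{|\sigma|}$, which is a
consequence of~\eqref{eq:count}.
\end{proof}

\section{Controlled paths}
\label{sec:controlled}

\begin{definition}\label{def:brp}
A \emph{branched rough path} over $\bA$, with bound $L$, is a map
$X:[0,T]^2\to G$ such that for all $s,u,t$
\[
 X_{ts}=X_{tu}\star X_{us},\qquad
 \|X_{ts}^\tau\|\le\lambda_{ts}^{|\tau|}\quad(\tau\in\TT),
 \qquad\text{where }\lambda_{ts}=L|t-s|^\gamma .
\]
We write $\Gamma_{ts}$ for $\Gamma_{X_{ts}}$.
\end{definition}

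A branched rough path in the sense of~\cite{G10}, restricted to $\TT$,
is such a map with $\bA=\RR$. We have $X_{tt}=0$. Also $X$ is
continuous, since $X_{t's'}=X_{t't}\star(X_{ts}\star X_{ss'})$ and
$\star$ is polynomial.

\begin{example}\label{ex:smooth}
For a $C^1$ path $x$, define
$X^{B_a\sigma}_{ts}=\int_s^tX^\sigma_{vs}\,dx^a_v$. If the
multiplicative relation holds on the trees of $\sigma$,
then~\eqref{eq:cocycle} and~\eqref{eq:transl} give
\[
 (X_{tu}\star X_{us})^{B_a\sigma}
 =X^{B_a\sigma}_{us}+\int_u^t(X_{vu}\star X_{us})^\sigma dx^a_v
 =X^{B_a\sigma}_{ts}.
\]
By induction it holds on all trees. This is~\cite[Thm.~4.1]{G10}.
\end{example}

For a function $Z$ of two times let
$N_\mu(Z)=\sup_{s\ne t}|Z_{ts}|/|t-s|^\mu$.

\begin{definition}\label{def:controlled}
Let $X$ be a real branched rough path. A path $Y:[0,T]\to\PP_{n-1}$ is
\emph{controlled} by $X$, written $Y\in\QQ_\gamma(X)$, if the remainder
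$Y^\sharp_{ts}=Y_t-\Gamma_{ts}Y_s$ satisfies
\[
 N_{(n-|\sigma|)\gamma}(Y^{\sharp,\sigma})<\infty
 \qquad\text{for all }|\sigma|<n .
\]
Equivalently, $\|Y^\sharp_{ts}\|_{\lambda_{ts}}=O(\lambda_{ts}^n)$. The
underlying path is the constant term $y_t=Y_t(0)$.
\end{definition}

The coefficients of $Y^\sharp$ are exactly the remainders $y^\sharp$ and
$y^{\sigma,\sharp}$ of~\cite[Def.~8.1]{G10}.

For $P\in\PP_n$ with coefficients in $\bA^k$ and constant term $p$,
define
\begin{equation}\label{eq:hat}
 \wh f_a(P)=\pi\sum_{|\alpha|<n}
 \frac{\partial^\alpha f_a(p)}{\alpha!}\,(P-p)^\alpha\ \in\PP_{n-1}.
\end{equation}
This is the composition rule of~\cite[Lemma~8.4]{G10}. For $j<n$, its
part of degree $j$ depends only on the parts of $P$ of degree $\le j$.
In particular $\wh f_a(P)=\wh f_a(\pi P)$. We call $P$
\emph{$R$-bounded} if $\gap p\le R$ and $\|P^\sigma\|\le R$ for all
$\sigma\ne1$.

\begin{lemma}[Composition]\label{lemma:comp}
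If $P,Q\in\PP_n$ are $R$-bounded and $h\in U_\lambda$, then
\[
 \|\wh f_a(P)-\Gamma_h\wh f_a(Q)\|_\lambda
 \le C\big(\|P-\Gamma_hQ\|_\lambda+\lambda^n\big).
\]
\end{lemma}

\begin{proof}
Let $g\in U_{2\lambda}$. Then $\|P(g)-p\|\le C\lambda$, so
$\gap\cdot\le C$ on the segment from $p$ to $P(g)$.
By~\eqref{eq:f}, the remainder of order $n$ in Taylor's formula for
$f_a$ on this segment has norm at most $C\lambda^n$. The terms erased by
$\pi$ in~\eqref{eq:hat} have bounded coefficients and degree at least
$n$, so they too contribute at most $C\lambda^n$ at $g$. Hence
\[
 \|\wh f_a(P)(g)-f_a(P(g))\|\le C\lambda^n,\qquad g\in U_{2\lambda},
\]
and likewise for $Q$. Now let $g\in U_\lambda$. Then
$g\star h\in U_{2\lambda}$, and by~\eqref{eq:transl}
\begin{align*}
 \|(\wh f_a(P)-\Gamma_h\wh f_a(Q))(g)\|
 &\le\|f_a(P(g))-f_a(Q(g\star h))\|+C\lambda^n\\
 &\le C\|(P-\Gamma_hQ)(g)\|+C\lambda^n .
\end{align*}
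In the last step we integrated the derivative of $f_a$ along the segment
from $Q(g\star h)$ to $P(g)$, on which $\gap\cdot\le C$. We conclude
by~\eqref{eq:sup}.
\end{proof}

A controlled path has bounded coefficients, since
$Y_t=\Gamma_{t0}Y_0+Y^\sharp_{t0}$. The lemma therefore shows that
$\wh f_a(Y)$ is controlled whenever $Y$ is.

\section{Truncated series solutions}
\label{sec:series}

For $\xi\in\bA^k$ let $F_\xi\in\PP_n$ be the solution of
\begin{equation}\label{eq:F}
 F_\xi=\xi+\sum_aB_a\wh f_a(F_\xi).
\end{equation}
It exists and is unique: the constant term is $\xi$, and the part of
degree $j\ge1$ of the right-hand side depends only on the parts of
$F_\xi$ of degree $<j$. This recursion also shows that the nonconstant
coefficients of $F_\xi$ are fixed polynomials in the coordinates of the
$\partial^\alpha f_a(\xi)$, $|\alpha|<n$. So $F_\xi$ is continuous in
$\xi$, and by~\eqref{eq:f} it is $C$-bounded when $\gap\xi\le1$. It is
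the truncated $B$-series of the equation, but we never need to compute
it.

\begin{lemma}[Change of base point]\label{lemma:key}
If $\gap\xi,\gap\zeta\le1$ and $h\in U_\lambda$, then
\[
 \|F_\zeta-\Gamma_hF_\xi\|_\lambda
 \le(1+C\lambda)\|\zeta-F_\xi(h)\|+C\lambda^{n+1}.
\]
\end{lemma}

\begin{proof}
Apply $\Gamma_h$ to~\eqref{eq:F}. By~\eqref{eq:cocycle} we get
$\Gamma_hF_\xi=F_\xi(h)+\sum_aB_a\Gamma_h\wh f_a(F_\xi)$. Hence, with
$r=\zeta-F_\xi(h)$,
\[
 F_\zeta-\Gamma_hF_\xi
 =r+\sum_aB_a\big(\wh f_a(F_\zeta)-\Gamma_h\wh f_a(F_\xi)\big).
\]
Let $D$ be the $\|\cdot\|_\lambda$-norm of this polynomial. The sum has
norm at most $C$, so $D\le\|r\|+C$. Since $B_a$ gains a factor
$\lambda$, Lemma~\ref{lemma:comp} gives
\[
 D\le\|r\|+C\lambda^{n+1}+C\lambda D .
\]
Substituting this inequality into itself $n$ times, we find
$D\le(1+C\lambda)\|r\|+C\lambda^{n+1}+C\lambda^{n+1}D$. It remains to
use $D\le\|r\|+C$ in the last term.
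\end{proof}

Let $X$ be a branched rough path over $\bA$ with bound $L$. For
$J\subset[0,T]$ and $y:J\to\bA^k$ put
\[
 r_{ts}=y_t-F_{y_s}(X_{ts}),\qquad Y_t=\pi F_{y_t}.
\]
We call $y$ a \emph{trajectory} on $J$ in either of two cases:
\begin{itemize}
\item $J$ is an interval and $r_{ts}=o(t-s)$ uniformly as
$t-s\downarrow0$;
\item $J$ is a finite arithmetic progression and $r_{ts}=0$ whenever
$s<t$ are consecutive in $J$.
\end{itemize}
The first case is Davie's notion of solution, and the second is the
Euler scheme.

\begin{proposition}[A priori bound]\label{prop:apriori}
Let $y$ be a trajectory on $J$ with $\gap{y_t}\le1$ for all $t\in J$.
Then for all distinct $s,t\in J$
\begin{equation}\label{eq:apriori}
 \|r_{ts}\|\le C|t-s|^\theta,\qquad
 \|y_t-y_s\|\le C|t-s|^\gamma,\qquad
 \|Y_t-\Gamma_{ts}Y_s\|_{\lambda_{ts}}\le C\lambda_{ts}^n .
\end{equation}
The constant does not depend on $J$ or $y$.
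\end{proposition}

\begin{proof}
For $s,u,t\in J$, the relation $X_{ts}=X_{tu}\star X_{us}$
and~\eqref{eq:transl} give
\[
 r_{ts}-r_{tu}=(F_{y_u}-\Gamma_{us}F_{y_s})(X_{tu}).
\]
So if $X_{tu},X_{us}\in U_\lambda$, Lemma~\ref{lemma:key} yields
\begin{equation}\label{eq:three}
 \|r_{ts}-r_{tu}\|\le(1+C\lambda)\|r_{us}\|+C\lambda^{n+1}.
\end{equation}
For $0<\ell\le T$, let $\omega(\ell)$ be the supremum of
$\|r_{ts}\|/(t-s)$ over $s,t\in J$ with $0<t-s\le\ell$, where
$\sup\emptyset=0$. For both kinds of trajectory, $\omega(\ell)\to0$ as
$\ell\to0$. Put $q=2/3$. If $s<t$ are not consecutive, there is $u\in J$
between them with $u-s\le q(t-s)$ and $t-u\le q(t-s)$.
Using~\eqref{eq:three} with $\lambda=\lambda_{ts}$, we obtain
\[
 \omega(\ell)\le(1+C\ell^\gamma)\,\omega(q\ell)+C\ell^{\theta-1}.
\]
Iteration gives
\[
 \omega(\ell)\le\prod_{j\ge0}\big(1+C(q^j\ell)^\gamma\big)
 \sum_{j\ge0}C(q^j\ell)^{\theta-1}\le C\ell^{\theta-1}.
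\]
This is the first bound for $s<t$. The bound on $r_{st}$ follows
from~\eqref{eq:three} applied to the triple $(s,t,s)$ in place of
$(t,u,s)$, because $r_{ss}=0$.

The second bound follows from the first and from
$\|F_{y_s}(X_{ts})-y_s\|\le C\lambda_{ts}$. For the third, let
$\lambda=\lambda_{ts}$. The first bound and Lemma~\ref{lemma:key} give
$\|F_{y_t}-\Gamma_{ts}F_{y_s}\|_\lambda\le C\lambda^{n+1}$. The
polynomials $F_{y_t}-Y_t$ and $F_{y_s}-Y_s$ are homogeneous of degree
$n$ with bounded coefficients. By Lemma~\ref{lemma:norms}, removing them
changes the norm by at most $C\lambda^n$.
\end{proof}

\section{Rough differential equations}
\label{sec:rde}

Let $X$ be a real branched rough path. In~\cite[Thm.~8.5]{G10} the
integral of a controlled path $Z$ against $X^a$ is the controlled path
$z_t+\pi B_aZ_t$, where
\[
 z_t-z_s=(B_aZ_s)(X_{ts})+O(|t-s|^\theta).
\]
Since $\theta>1$, this property determines $z$ up to a constant. Written
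out, the fixed point problem~\eqref{eq:rde} is therefore the following.

\begin{definition}\label{def:solution}
A \emph{solution} of~\eqref{eq:rde} is a path $Y\in\QQ_\gamma(X)$ with
coefficients in $\RR^k$ such that $y_0=\eta$ and, for all
$s,t\in[0,T]$,
\begin{align}
 Y_t&=y_t+\pi\sum_aB_a\wh f_a(Y_t),\label{eq:sol1}\\
 y_t-y_s&=\sum_a\big(B_a\wh f_a(Y_s)\big)(X_{ts})+O(|t-s|^\theta).
 \label{eq:sol2}
\end{align}
\end{definition}

We measure real rough paths by
\[
 |X|_\gamma=\max_{\tau\in\TT}N_{\gamma|\tau|}(X^\tau),\qquad
 d(X,\bar X)=\max_{\tau\in\TT}N_{\gamma|\tau|}(X^\tau-\bar X^\tau).
\]
For $Y\in\QQ_\gamma(X)$ and $\bar Y\in\QQ_\gamma(\bar X)$ we put
\[
 d_\QQ(Y,\bar Y)=\sum_{|\sigma|<n}\Big(|Y_0^\sigma-\bar Y_0^\sigma|
 +N_{(n-|\sigma|)\gamma}(Y^{\sharp,\sigma}-\bar Y^{\sharp,\sigma})\Big),
\]
where each remainder is taken with respect to its own rough path. The
distance $d$ is at most the one used in~\cite{G10}, and $d_\QQ$ contains
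all the terms of the controlled norm used there.

\begin{theorem}\label{th:main}
Let $X$ be a real branched rough path of roughness $\gamma\in(0,1]$ on
$[0,T]$, and let $\eta\in\RR^k$.
\begin{enumerate}
\item If the $f_a$ are $C^n_b$, then~\eqref{eq:rde} has a solution on
$[0,T]$.
\item If the $f_a$ are $C^{n+1}_b$, the solution is unique. Moreover,
for every $M$ there is a constant $C$, depending only on $M,T,\gamma$
and the vector fields, such that the solutions $Y,\bar Y$ with data
$(\eta,X)$, $(\bar\eta,\bar X)$ satisfy
\[
 d_\QQ(Y,\bar Y)\le C\big(|\eta-\bar\eta|+d(X,\bar X)\big)
\]
whenever $|X|_\gamma,|\bar X|_\gamma\le M$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take first $\bA=\RR$ and $L=1+|X|_\gamma$. By the recursion which
solves~\eqref{eq:F}, eq.~\eqref{eq:sol1} is equivalent to
$Y_t=\pi F_{y_t}$. Given this, eq.~\eqref{eq:sol2} says that
$r_{ts}=O(|t-s|^\theta)$. By Prop.~\ref{prop:apriori}, the solutions are
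thus exactly the paths $\pi F_{y_t}$ with $y$ a trajectory on $[0,T]$
starting from $\eta$.

\smallskip\noindent\emph{Existence.}
On the grid $\{jT2^{-m}:0\le j\le2^m\}$ define $y^m_0=\eta$ and
$y^m_t=F_{y^m_s}(X_{ts})$ for consecutive $s<t$. These are trajectories,
so~\eqref{eq:apriori} holds uniformly in $m$. By a diagonal argument, a
subsequence converges at every point of the union of the grids. As
$F_\xi$ is continuous in $\xi$, the limit $y$ satisfies the first two
bounds in~\eqref{eq:apriori} on this dense set. By the second bound, $y$
extends continuously to $[0,T]$. The first bound persists, because $X$
is continuous. So $y$ is a trajectory on $[0,T]$.

\smallskip\noindent\emph{Uniqueness and Lipschitz dependence.}
Let $Y,\bar Y$ be any solutions with data $(\eta,X)$ and
$(\bar\eta,\bar X)$. Put $w=y-\bar y$ and $\rho=d(X,\bar X)$. For a
compact interval $J\subset[0,T]$ let $m_J=\sup_J|w|$, which is finite,
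and choose any
\[
 \eps>\rho+m_J .
\]
Since $\eps>\rho$, the pair $(X,\bar X)$ is a branched rough path over
$\bA_\eps$ with bound $L=M+1$. All our constructions act componentwise
on pairs, so $(y,\bar y)$ is a trajectory on $J$ for this rough path.
Since $\eps>m_J$, it satisfies $\gap{(y_t,\bar y_t)}\le1$ on $J$. Hence
Prop.~\ref{prop:apriori} applies, with a constant independent of $\eps$
and $J$.

Keep only the part $\gap\cdot$ of the norm in~\eqref{eq:apriori},
multiply by $\eps$, and let $\eps\downarrow\rho+m_J$. For $s,t\in J$ and
$|\sigma|<n$ we get
\begin{align}
 |w_t-w_s|&\le C(\rho+m_J)\,|t-s|^\gamma,\label{eq:diff1}\\
 |Y^{\sharp,\sigma}_{ts}-\bar Y^{\sharp,\sigma}_{ts}|
 &\le C(\rho+m_J)\,|t-s|^{(n-|\sigma|)\gamma}.\label{eq:diff2}
\end{align}
Choose $\ell>0$ with $C\ell^\gamma\le1/2$. If $J$ has left endpoint $s$
and length at most $\ell$, then~\eqref{eq:diff1} gives
$m_J\le|w_s|+(\rho+m_J)/2$, that is, $m_J\le2|w_s|+\rho$. Covering
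$[0,T]$ by $\lceil T/\ell\rceil$ consecutive such intervals, we obtain
\[
 m_{[0,T]}\le C(|\eta-\bar\eta|+\rho).
\]
Now~\eqref{eq:diff2} with $J=[0,T]$ bounds the remainder terms in
$d_\QQ(Y,\bar Y)$. The initial terms are at most $C|\eta-\bar\eta|$,
because the coefficients of $F_\xi$ are Lipschitz in $\xi\in\RR^k$. This
proves the estimate. For equal data it gives $y=\bar y$, and hence
$Y=\bar Y$.
\end{proof}

\begin{remark}
The Lipschitz property in~\cite[Thm.~8.8]{G10} has to be read on bounded
sets of rough paths, as above. Indeed, take $k=1$, the single vector
field $\sin$, and the lift of $x_t=ct$ from Example~\ref{ex:smooth}. The
classical solution of $\dot y=c\sin y$ is a trajectory, and its
derivative in $\eta$ at $\eta=0$ is $e^{ct}$. This is unbounded in $c$.
\end{remark}

\begin{remark}
The proof gives uniqueness among all trajectories. This class contains
the solutions in the larger spaces $\QQ_\kappa(X)$ of~\cite{G10},
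$1/(n+1)<\kappa\le\gamma$, since for these
$r_{ts}=O(|t-s|^{(n+1)\kappa})$. Eq.~\eqref{eq:diff1} also gives
Lipschitz dependence of $y$ in the $\gamma$-H\"older norm.
\end{remark}

\end{document}
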